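\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title[A short proof of nonnegative linearization]{A short proof of nonnegative linearization for Jacobi and generalized Chebyshev polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An orthogonal polynomial sequence has nonnegative linearization if the product of any two of its members expands in the sequence with nonnegative coefficients. In 1970, G. Gasper found the set $V$ of parameters for which the Jacobi polynomials have this property. Answering a question of R. Szwarc, S. Kahler showed in 2018 that the same set is obtained for the generalized Chebyshev polynomials. We give a short, self-contained proof of Kahler's theorem which proves Gasper's theorem on the way. It rests on an elementary identity which writes a triple product integral with two odd degrees, in two ways, as a combination of two integrals with even degrees. The coefficients are products and quotients of linear factors, so their signs can be read off. We also recover Kahler's two refinements, on strict positivity and on products with a factor of odd degree.
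\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

When the product of two orthogonal polynomials is expanded in the same system, the coefficients are called linearization coefficients. If all of them are nonnegative, the suitably normalized system defines a hypergroup on $\mathbb{N}_0$, and the tools of commutative harmonic analysis become available \cite{La83}. Even for classical families, it can be hard to find the exact parameter range in which this happens.

The basic example is given by the Jacobi polynomials
\begin{equation*}
R_n^{(\alpha,\beta)}(x)={}_2F_1\left(-n,n+\alpha+\beta+1;\alpha+1;\tfrac{1-x}{2}\right).
\end{equation*}
We always assume $\alpha,\beta>-1$ and put
\begin{equation*}
a:=\alpha+\beta+1,\qquad b:=\alpha-\beta,
\end{equation*}
so that $a>-1$ and $|b|<1+a$. Let
\begin{equation*}
V:=\left\{(\alpha,\beta):b\geq0,\ a(a+5)(a+3)^2\geq(a^2-7a-24)b^2\right\}.
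\end{equation*}

\begin{theorem}[Gasper \cite{Ga70b}]\label{thm:gasper}
The coefficients in the expansions
\begin{equation*}
R_l^{(\alpha,\beta)}R_m^{(\alpha,\beta)}=\sum_{n=|l-m|}^{l+m}g_R(l,m;n)R_n^{(\alpha,\beta)}\qquad(l,m\in\mathbb{N}_0)
\end{equation*}
are all nonnegative if and only if $(\alpha,\beta)\in V$.
\end{theorem}

Szwarc \cite[Section 5]{Sz05} asked for the corresponding range for the generalized Chebyshev polynomials $T_n=T_n^{(\alpha,\beta)}$, which are defined by
\begin{equation}\label{eq:def}
\begin{split}
T_{2j}(x)&:=R_j^{(\alpha,\beta)}(2x^2-1)={}_2F_1(-j,j+a;\alpha+1;1-x^2),\\
T_{2j+1}(x)&:=xR_j^{(\alpha,\beta+1)}(2x^2-1)=x\,{}_2F_1(-j,j+a+1;\alpha+1;1-x^2).
\end{split}
\end{equation}
The main theorem of Kahler's paper \cite{Ka21} says that the answer is again $V$ (Theorem~\ref{thm:main} below). Our purpose is to give a short proof of this theorem. Since it contains the hard direction of Theorem~\ref{thm:gasper}, we prove the latter as well instead of quoting it.

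\subsection{Underlying setting}\label{sec:setting}

The $T_n$ are orthogonal with respect to
\begin{equation*}
\langle f\rangle:=\int_{-1}^1f(x)(1-x^2)^{\alpha}|x|^{2\beta+1}\,\mathrm{d}x
\end{equation*}
\cite[Chapter V 2 (G)]{Ch78}. We work with the integrals
\begin{equation*}
I(l,m,n):=\langle T_lT_mT_n\rangle,
\end{equation*}
which are symmetric in $l,m,n$. The coefficient of $T_n$ in $T_lT_m$ is $g_T(l,m;n)=I(l,m,n)/\langle T_n^2\rangle$, and $g_R(l,m;n)=g_T(2l,2m;2n)$. Thus only the sign of $I$ matters.

The \emph{excess} of a triple $(l,m,n)\in\mathbb{N}_0^3$ is
\begin{equation*}
\min\{l+m-n,\ l-m+n,\ m-l+n\}.
\end{equation*}
It is at most the smallest entry. By orthogonality and parity, $I$ vanishes unless the excess is nonnegative and even. Triples of nonnegative even excess are of two kinds. We call them \emph{even triples} if all entries are even, and \emph{mixed triples} if exactly two entries are odd.

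We use four classical formulas. The first is the recurrence relation \cite[3 (f)]{La83}: for $n\geq1$,
\begin{equation}\label{eq:rec}
xT_n=a_nT_{n+1}+c_nT_{n-1},\qquad a_n=\frac{n+a+\epsilon_n}{2(n+a)},\quad c_n=\frac{n+a-\epsilon_n}{2(n+a)},
\end{equation}
where $\epsilon_n:=a$ for even $n$ and $\epsilon_n:=b$ for odd $n$. Note that $a_n,c_n>0$ and $a_n+c_n=1$.

The second is the Jacobi differential equation \cite[(9.8.6)]{KLS10}, integrated by parts: for even $n$ and every even polynomial $f$,
\begin{equation}\label{eq:ode}
\langle(1-x^2)T_n'f'\rangle=\lambda_n\langle T_nf\rangle,\qquad\lambda_n:=n(n+2a).
\end{equation}

The third states that, for even $n\geq2$,
\begin{equation}\label{eq:der}
(1-x^2)T_n'=n(T_{n-1}-xT_n)=-(n+2a)(T_{n+1}-xT_n).
\end{equation}
It follows from \eqref{eq:def} term by term, by applying $k(A)_k=A[(A+1)_k-(A)_k]$ to either numerator parameter $A$ of the series.

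The fourth gives the two highest coefficients. For $j\geq1$, the polynomial $R_j^{(\alpha,\beta)}(2t-1)$ is a positive multiple of $t^j-\frac{j(j+\beta)}{2j+\alpha+\beta}t^{j-1}+\cdots$. Hence, for $n\geq2$,
\begin{equation}\label{eq:top}
T_n=k_n\Bigl(x^n-\frac{n-b-e_n}{4}x^{n-2}+\cdots\Bigr),\qquad
e_n:=\frac{1}{n-1+a}\cdot\begin{cases}b(1-a),&n\text{ even},\\ a(1-b),&n\text{ odd}.\end{cases}
\end{equation}
The leading coefficients $k_n$ are positive, with $k_0=k_1=1$ and $k_{n+1}=k_n/a_n$ for $n\geq1$.

\subsection{Previous results and outline of the paper}

Several approaches are known in the region $a,b\geq0$. For the Jacobi polynomials, we mention Gasper's first paper \cite{Ga70a}, Rahman's ${}_9F_8$ representations \cite{Ra81} and, for $\alpha\geq\beta\geq-1/2$, Koornwinder's argument via the addition formula \cite{Ko78}. Szwarc's criteria \cite{Sz92,Sz05} cover this region for both families.

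The difficulty lies in the part of $V$ where $a<0$. Gasper \cite{Ga70b} starts from a recurrence for $n\mapsto g_R(l,m;n)$ due to Hylleraas \cite{Hy62}. He counts the zeros of its middle coefficient, estimates two infinite families of initial values and runs an induction from both ends. Kahler \cite{Ka21} shortens these estimates. For the odd degrees, he quotes Szwarc's result if $a\geq0$. If $a<0$, he writes $g_T$ as a sum of two terms of opposite signs, which come from the Jacobi parameters $(\alpha,\beta+1)$, and compares their sizes by another two-sided induction. This needs a nonlinear inequality for the coefficients of Hylleraas' recurrence \cite[Lemma 3.2]{Ka21} and long polynomial decompositions found with computer algebra. We know of no other proof of Theorem~\ref{thm:main}.

None of these results is used here. Instead, Lemma~\ref{lma:key} expresses the integral of a mixed triple in two ways through neighboring even triples. Comparing the two expressions gives a recursion which proves Gasper's theorem by ordinary induction (Section~\ref{sec:jacobi}). The first expression then gives Kahler's theorem (Section~\ref{sec:gencheb}). The appendix is not needed for either result. It treats Kahler's description of the larger range on which all mixed triples have nonnegative integrals.

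The theorems are due to Gasper and Kahler; our contribution is Lemma~\ref{lma:key} and the proofs built on it. The lemma combines two known devices. One is to apply the recurrence relation in two different indices and equate the results. This underlies the criteria of Askey \cite{As70} and Szwarc \cite{Sz92}, as well as the five-term contiguous relations in \cite{IKZ13,CR22}. The other is the standard carr\'e du champ computation for eigenfunctions of a diffusion operator (cf.\ \cite{BGL14}). The coefficients which we test for the necessity statements are those chosen in \cite{Ga70b,Ka21}.

\section{Linearization of the product of Jacobi polynomials: a recursion with nonnegative coefficients}\label{sec:jacobi}

We begin with the identity on which the paper rests.

\begin{lemma}\label{lma:key}
Let $l,m\geq3$ be odd, let $n\geq0$ be even, and put
\begin{align*}
Q_{++}&:=\frac{(l+m-n+2)(l+m+n+2+2a)}{2(l+1)(m+1)}\,I(l+1,m+1,n),\\
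Q_{-+}&:=\frac{(l-m+n-2+2a)(m-l+n+2)}{2(l-1+2a)(m+1)}\,I(l-1,m+1,n),\\
Q_{--}&:=\frac{(l+m-n-2+2a)(l+m+n-2+4a)}{2(l-1+2a)(m-1+2a)}\,I(l-1,m-1,n).
\end{align*}
Then
\begin{equation}\label{eq:key}
I(l,m,n)=a_lQ_{++}+c_lQ_{-+}=a_mQ_{-+}+c_mQ_{--}.
\end{equation}
In particular,
\begin{equation}\label{eq:step}
a_lQ_{++}=\frac{b}{2}\Bigl(\frac{1}{l+a}+\frac{1}{m+a}\Bigr)Q_{-+}+c_mQ_{--}.
\end{equation}
\end{lemma}

\begin{proof}
For signs $\sigma,\tau\in\{\pm1\}$, let $i:=l+\sigma$, $j:=m+\tau$ and
\begin{equation}\label{eq:F}
F_{\sigma\tau}:=T_lT_m+\frac{(T_i-xT_l)(T_j-xT_m)}{1-x^2}=T_iT_j+\frac{(T_l-xT_i)(T_m-xT_j)}{1-x^2}.
\end{equation}
The two forms agree because both equal $[T_lT_m+T_iT_j-x(T_lT_j+T_iT_m)]/(1-x^2)$. By \eqref{eq:rec}, we have $a_l(T_{l+1}-xT_l)+c_l(T_{l-1}-xT_l)=0$, and likewise for $m$. So the first form gives
\begin{equation*}
T_lT_m=a_lF_{++}+c_lF_{-+}=a_mF_{-+}+c_mF_{--}.
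\end{equation*}
For \eqref{eq:key}, it remains to show that $\langle F_{\sigma\tau}T_n\rangle=Q_{\sigma\tau}$.

Let $u:=i$ if $\sigma=1$ and $u:=-(i+2a)$ if $\sigma=-1$, and define $v$ from $j$ and $\tau$ in the same way. In all cases, $uv\neq0$, $\lambda_i=u(u+2a)$ and $\lambda_j=v(v+2a)$. By \eqref{eq:der}, the second form in \eqref{eq:F} reads
\begin{equation*}
F_{\sigma\tau}=T_iT_j+\frac{(1-x^2)T_i'T_j'}{uv}.
\end{equation*}
Apply \eqref{eq:ode} to each of $T_i,T_j,T_n$, with $f$ the product of the other two. Adding the first two equations and subtracting the third, we get
\begin{equation*}
2\langle(1-x^2)T_i'T_j'T_n\rangle=(\lambda_i+\lambda_j-\lambda_n)I(i,j,n).
\end{equation*}
Therefore
\begin{equation*}
\langle F_{\sigma\tau}T_n\rangle=\frac{2uv+\lambda_i+\lambda_j-\lambda_n}{2uv}I(i,j,n)=\frac{(u+v-n)(u+v+n+2a)}{2uv}I(i,j,n).
\end{equation*}
Inserting the values of $u$ and $v$ gives $Q_{++}$, $Q_{-+}$ and $Q_{--}$. Finally, \eqref{eq:step} follows from \eqref{eq:key} because the coefficient of $Q_{-+}$ in \eqref{eq:step} equals $a_m-c_l$.
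\end{proof}

\begin{remark}\label{rem:signs}
Suppose that $(l,m,n)$ in Lemma~\ref{lma:key} has excess at least $4$. Since $a>-1$, the three fractions in the definitions of $Q_{++},Q_{-+},Q_{--}$ are then positive. Moreover, the triples $(l\pm1,m\pm1,n)$ have excess at least $2$, so they are even triples.
\end{remark}

The next lemma supplies the initial values for \eqref{eq:step}. For odd $l\geq3$, let
\begin{equation*}
\Psi_l:=a(2l-1+a)\bigl((l+a)^2-b^2\bigr)+2l(l-1)(l-1+a)b^2.
\end{equation*}
Outside the appendix, we only need
\begin{equation}\label{eq:psi3}
\begin{split}
\Psi_3&=a(a+5)\bigl((a+3)^2-b^2\bigr)+12(a+2)b^2\\
&=a(a+5)(a+3)^2-(a^2-7a-24)b^2.
\end{split}
\end{equation}
Thus $V=\{b\geq0,\ \Psi_3\geq0\}$, and $V$ contains the region $a,b\geq0$.

\begin{lemma}\label{lma:initial}
For all $\alpha,\beta>-1$:
\begin{enumerate}
\item[\rm(i)] $I$ is positive on triples of excess $0$.
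\item[\rm(ii)] $I$ has the sign of $b$ on even triples of excess $2$.
\item[\rm(iii)] $I(l+1,l+1,2l-2)$ has the sign of $\Psi_l$ for odd $l\geq3$. In particular, $I(4,4,4)$ has the sign of $\Psi_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_n:=\langle x^nT_n\rangle=\langle T_n^2\rangle/k_n>0$. Orthogonality gives $I(l,m,l+m)=k_lk_mC_{l+m}$, which proves (i).

Up to order, a triple of excess $2$ is $(l,m,l+m-2)$ with $l,m\geq2$. By \eqref{eq:top},
\begin{equation*}
\frac{T_lT_m}{k_lk_m}-\frac{T_{l+m}}{k_{l+m}}=\frac{d(l,m)}{4}x^{l+m-2}+\cdots,\qquad d(l,m):=b+e_l+e_m-e_{l+m}.
\end{equation*}
Hence, for $l,m\geq2$ of any parity,
\begin{equation}\label{eq:excess2}
I(l,m,l+m-2)=\tfrac14k_lk_mC_{l+m-2}\,d(l,m).
\end{equation}
For even $l$ and $m$, the definition of $e_n$ gives
\begin{equation*}
d(l,m)=\frac{b\,lm(l+m-2+2a)}{(l-1+a)(m-1+a)(l+m-1+a)},
\end{equation*}
which proves (ii).

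For (iii), take $m=l$ and $n=2l-2$ in Lemma~\ref{lma:key}. Write $L:=l+a$ and $I_0:=I(l-1,l-1,n)>0$. The formulas just obtained yield
\begin{equation*}
\frac{I(l-1,l+1,n)}{I_0}=\frac{d(l-1,l+1)}{4a_{l-1}a_l}=\frac{2b(l^2-1)(L-1)^2}{(L-2)(2l-1+a)(l-1+2a)(L+b)}.
\end{equation*}
With $K:=4(L-1)I_0/(l-1+2a)^2>0$, we thus have
\begin{equation*}
Q_{--}=Ka,\qquad Q_{-+}=K\frac{l(l-1)(L-1)b}{(2l-1+a)(L+b)}.
\end{equation*}
Multiplying \eqref{eq:step} by $2L$, we obtain
\begin{equation*}
(L+b)Q_{++}=2bQ_{-+}+(L-b)Q_{--}=\frac{K\Psi_l}{(2l-1+a)(L+b)}.
\end{equation*}
Since $Q_{++}$ is a positive multiple of $I(l+1,l+1,2l-2)$, this proves (iii).
\end{proof}

We prove Gasper's theorem together with its strict version.

\begin{theorem}[Kahler {\cite[Theorem 2.1]{Ka21}}]\label{thm:strict}
The coefficients $g_R(l,m;n)$ with $|l-m|\leq n\leq l+m$ are all positive if and only if $b>0$ and $\Psi_3>0$, that is, if and only if $(\alpha,\beta)$ is an interior point of $V$.
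\end{theorem}

\begin{proof}[Proof (Theorems~\ref{thm:gasper} and~\ref{thm:strict})]
Both theorems concern the sign of $I$ on even triples. The conditions are necessary because $I(2,2,2)$ and $I(4,4,4)$ have the signs of $b$ and $\Psi_3$.

Conversely, let $b\geq0$ and $\Psi_3\geq0$. We show that $I\geq0$ on even triples by induction on the sum of the entries. Lemma~\ref{lma:initial} covers $(4,4,4)$ and the triples of excess $0$ or $2$. Write any other even triple in decreasing order as $(l+1,m+1,n)$. Then $m-l+n\geq4$, $l\geq m\geq n-1\geq3$ and $l\geq5$. Consequently,
\begin{equation*}
l-m+n\geq n\geq4,\qquad l+m-n\geq l-1\geq4,
\end{equation*}
so $(l,m,n)$ has excess at least $4$. By Remark~\ref{rem:signs}, equation \eqref{eq:step} takes the form
\begin{equation}\label{eq:induction}
I(l+1,m+1,n)=A\,I(l-1,m-1,n)+bB\,I(l-1,m+1,n)
\end{equation}
with $A,B>0$. The triples on the right are even triples of smaller sum, which completes the induction. If $b>0$ and $\Psi_3>0$, the same induction gives $I>0$.

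It remains to identify the interior of $V$. It contains the open set $\{b>0,\ \Psi_3>0\}$ and no point with $b=0$. If $b>0$ and $\Psi_3=0$, then the first line of \eqref{eq:psi3} shows that $a<0$ and that $\Psi_3$ becomes negative when $b$ is slightly decreased. So such a point is not interior either.
\end{proof}

\section{Linearization of the product of generalized Chebyshev polynomials: reduction to even degrees}\label{sec:gencheb}

We come to the main theorem.

\begin{theorem}[Kahler {\cite[Theorem 3.2]{Ka21}}]\label{thm:main}
The linearization coefficients $g_T(l,m;n)$ of $(T_n^{(\alpha,\beta)})_{n\in\mathbb{N}_0}$ are all nonnegative if and only if $(\alpha,\beta)\in V$.
\end{theorem}

Following \cite{Ka21}, we put
\begin{equation*}
\Phi:=a^2+2b^2+3a,\qquad V':=\{(\alpha,\beta):b\geq0,\ \Phi\geq0\}.
\end{equation*}
As observed there, $\Psi_3=(a+3)(a+5)\Phi-3(a+1)(a+2)b^2$, so $V\subseteq V'$. The following complement to Theorem~\ref{thm:main} is proved in the appendix.

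\begin{theorem}[Kahler {\cite[Theorem 3.1]{Ka21}}]\label{thm:odd}
The coefficients $g_T(l,m;n)$ with $l$ or $m$ odd are all nonnegative if and only if $(\alpha,\beta)\in V'$. If $(\alpha,\beta)\in V'$ and $a<0$, then $g_T(l,m;n)>0$ for every mixed triple $(l,m,n)$.
\end{theorem}

For $a<0$, the fraction in $Q_{-+}$ can be negative on triples of excess $2$. We treat these directly.

\begin{lemma}\label{lma:mixed}
If $(\alpha,\beta)\in V'$ and $a<0$, then $I$ is positive on mixed triples of excess $2$.
\end{lemma}

\begin{proof}
We have $2b^2\geq-a(a+3)>-2a$ and hence $0<b<1+a<1$. It follows that
\begin{equation}\label{eq:delta}
0>a(1-b)>-b^2(1-b)\geq-\frac b4.
\end{equation}
So $-b/4<e_n<0$ for odd $n\geq3$. For even $n\geq2$ we have $e_n>0$, and $e_n<b/2$ if $n\geq6$. If $(l,m,l+m-2)$ is mixed and $l,m\geq2$, then $l+m\geq5$, so
\begin{equation*}
d(l,m)=b+e_l+e_m-e_{l+m}>b-\frac b4-\frac b4-\frac b2=0.
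\end{equation*}
Now apply \eqref{eq:excess2}.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:main})]
By Section~\ref{sec:jacobi}, $I$ is nonnegative on all even triples if and only if $(\alpha,\beta)\in V$. So let $(\alpha,\beta)\in V$, and let $(l,m,n)$ be a mixed triple with $l,m$ odd. By Lemma~\ref{lma:initial}~(i), we may assume that its excess is at least $2$. Then $l,m\geq3$, and \eqref{eq:key} gives
\begin{equation*}
I(l,m,n)=a_lQ_{++}+c_lQ_{-+}.
\end{equation*}
Here $Q_{++}\geq0$, and $Q_{-+}\geq0$ unless $l-m+n-2+2a<0$. This inequality forces $l-m+n=2$ and $a<0$, in which case Lemma~\ref{lma:mixed} applies.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:odd}}

On $V'\setminus V$, the integral $I(4,4,4)$ is negative, so the induction has to start from degree $6$. The degree $4$ is handled by an explicit formula.

\begin{lemma}\label{lma:four}
Let $l\geq3$ be odd, $L:=l+a$ and $\delta:=a(1-b)$. For all $\alpha,\beta>-1$,
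\begin{equation}\label{eq:four}
\frac{8I(l,l,4)}{k_4\langle T_l^2\rangle}=\frac{\Phi}{(a+2)(a+3)}+\frac{(1-a^2)b(2-b)}{L^2-4}+\frac{\delta}{L^2-1}\Bigl(\frac{4b}{a+3}-\delta\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
In the variable $y:=4x^2-2$, the definition of $T_4$ reads
\begin{equation}\label{eq:T4}
\frac{16T_4}{k_4}=y^2+\frac{4b}{a+3}y-2+\frac{2\Phi}{(a+2)(a+3)}.
\end{equation}
By \eqref{eq:rec}, the orthonormal polynomials $p_n:=T_n/\langle T_n^2\rangle^{1/2}$ satisfy $xp_n=\sqrt{a_nc_{n+1}}\,p_{n+1}+\sqrt{a_{n-1}c_n}\,p_{n-1}$ for $n\geq2$. Applying this twice, we find
\begin{equation*}
yp_l=\sqrt{\gamma(L+1)}\,p_{l+2}+\frac{2\delta}{L^2-1}\,p_l+\sqrt{\gamma(L-1)}\,p_{l-2},
\end{equation*}
where
\begin{equation*}
\gamma(t):=\frac{(t^2-a^2)(t^2-(1-b)^2)}{t^2(t^2-1)}=1-\frac{\delta^2}{t^2}+\frac{(1-a^2)b(2-b)}{t^2-1}.
\end{equation*}
Hence $\langle yp_l^2\rangle=2\delta/(L^2-1)$ and
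\begin{align*}
\langle y^2p_l^2\rangle&=\gamma(L+1)+\gamma(L-1)+\frac{4\delta^2}{(L^2-1)^2}\\
&=2+\frac{2(1-a^2)b(2-b)}{L^2-4}-\frac{2\delta^2}{L^2-1}.
\end{align*}
Multiplying \eqref{eq:T4} by $p_l^2/2$ and integrating gives \eqref{eq:four}.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:odd})]
The theorem concerns the sign of $I$ on mixed triples. Suppose that $I\geq0$ on all of them, and let $l\to\infty$ through odd values. By \eqref{eq:excess2}, $I(2,l,l)$ has the sign of $d(2,l)$, which tends to $b+e_2=2b/(1+a)$. So $b\geq0$. In the same way, \eqref{eq:four} gives $\Phi\geq0$.

Conversely, let $(\alpha,\beta)\in V'$. If $a\geq0$, then $(\alpha,\beta)\in V$ and Theorem~\ref{thm:main} applies. So let $a<0$. Then $0<b<1$, and as in \cite{Ka21}, the estimate
\begin{equation*}
0\leq\Phi<a^2+2(1+a)^2+3a=(a+2)(3a+1)
\end{equation*}
shows that $a>-1/3$. We prove in four steps that $I>0$ on mixed triples.

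\medskip
\textit{Step 1: $I(l,l,4)>0$ for odd $l\geq3$.} By \eqref{eq:delta}, we have $-b/4<\delta<0$, and hence $0<4b/(a+3)-\delta<2$. So the third summand in \eqref{eq:four} exceeds $-\frac12b/(L^2-1)$. The second exceeds $\frac89b/(L^2-1)$, and the first is nonnegative.

\medskip
\textit{Step 2: $I(5,5,6)$, $I(6,6,6)$ and $I(6,6,8)$ are positive.} For $(l,m,n)=(5,5,6)$, Lemma~\ref{lma:key} has
\begin{equation*}
Q_{-+}=\frac23I(4,6,6),\qquad Q_{--}=\Bigl(\frac23+\frac{(2a+1)(a+5)}{6(a+2)^2}\Bigr)I(4,4,6),
\end{equation*}
and $I(4,4,6)>0$ by Lemma~\ref{lma:initial}~(ii). Using \eqref{eq:key} and then \eqref{eq:rec} twice, we get
\begin{align*}
\tfrac32I(5,5,6)&>a_5I(4,6,6)+c_5I(4,4,6)\\
&=\langle xT_4T_5T_6\rangle=a_6I(4,5,7)+c_6I(4,5,5).
\end{align*}
The right-hand side is positive by Lemma~\ref{lma:mixed} and Step~1. Next, eliminating $Q_{-+}$ from \eqref{eq:key} yields
\begin{equation*}
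a_5^2Q_{++}=(a_5-c_5)I(5,5,6)+c_5^2Q_{--}>0,
\end{equation*}
so $I(6,6,6)>0$. Finally, $I(6,6,8)$ has the sign of $\Psi_5$ by Lemma~\ref{lma:initial}~(iii). Since $2b^2\geq-a(a+3)$ and $-1/3<a<0$,
\begin{align*}
\Psi_5&=a(a+9)\bigl((a+5)^2-b^2\bigr)+40(a+4)b^2\\
&\geq a(a+9)(a+5)^2-20a(a+3)(a+4)=-a(15+25a+a^2-a^3)>0.
\end{align*}

\medskip
\textit{Step 3: $I>0$ on even triples whose entries are all at least $6$.} We repeat the induction of Section~\ref{sec:jacobi}. Excess $0$ and $2$ are covered by Lemma~\ref{lma:initial}. Otherwise, write the triple in decreasing order as $(l+1,m+1,n)$. If $m=5$, it is $(6,6,6)$ or $(8,6,6)$, and Step~2 applies. If $m\geq7$, we use \eqref{eq:induction}, whose derivation did not involve the sign of $\Psi_3$. Both triples on its right-hand side again have all entries at least $6$.

\medskip
\textit{Step 4: conclusion.} Let $(l,m,n)$ be a mixed triple with odd $l\geq m$. By Lemmas~\ref{lma:initial}~(i) and~\ref{lma:mixed}, we may assume that its excess is at least $4$, so $m\geq5$ and $n\geq4$. If $n=4$, then $l=m$ and Step~1 applies. If $n\geq6$ and $l=5$, the triple is $(5,5,6)$ and Step~2 applies. If $n\geq6$ and $l\geq7$, then $Q_{++}$ and $Q_{-+}$ are positive by Step~3 and Remark~\ref{rem:signs}, and \eqref{eq:key} gives $I(l,m,n)>0$.
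\end{proof}

\end{document}
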